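\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\K}{\mathbf K}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Geometry of Wachspress threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wachspress coordinates of a convex $3$-polytope $P$ with $N$ vertices parametrize a threefold $W_P\subseteq\PP^{N-1}$. For a general polytope of every combinatorial type, simple or not, we decide whether $W_P$ is arithmetically Cohen--Macaulay. This happens exactly when the polar of $P$ is Minkowski indecomposable, or the graph of $P$ is a wheel with one chord, or $N\le7$, or $P$ has one sporadic type with eight vertices. When the polar is indecomposable, we show that $W_P$ is projectively normal with coordinate ring of regularity at most three, compute its Hilbert series, and give explicit generators for its ideal. The proofs use the identification of the linear syzygies of the Wachspress coordinates with the infinitesimal flexes of the edge framework of $P$.
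\end{abstract}
\maketitle

\section{Introduction}
Wachspress constructed rational barycentric coordinates on polygons, and Warren \cite{War} extended them to all convex polytopes. The closure of the image of the map they define is the \emph{Wachspress variety} $W_P$. For polygons, Irving and Schenck \cite{IS} proved that $W_P$ is arithmetically Cohen--Macaulay (ACM) with coordinate ring of regularity two. They also found its equations, an initial ideal, and its Betti numbers.

Kohn and Ranestad \cite{KR} studied polytopes whose facet hyperplanes form a simple arrangement; such polytopes are simple. In dimension three they computed the degree and sectional genus of $W_P$, and checked by computer that $W_P$ is ACM for general polytopes of nine combinatorial types. They asked \cite[Problem 3]{KR} whether this persists for all simple types, in higher dimensions, and for non-simple polytopes. We answer the question for every combinatorial type of dimension three. Non-simple polytopes behave quite differently from polygons, and the main invariant is the space of Minkowski summands of the polar.

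\subsection{Statement of main results}
Throughout, $P$ is a convex $3$-polytope with $N$ vertices and $d$ facets, and varieties are complex. We write $k_v$ for the degree of a vertex and $k_F$ for the number of sides of a facet. Two facets are \emph{adjacent} if they share an edge. A \emph{belt} is a set of three pairwise adjacent facets with no common vertex.

A \emph{folded pyramid} is a polytope whose graph is a wheel with one chord. Contracting one edge of the cube gives a polytope with four quadrilaterals and two triangles. Gluing a tetrahedron onto one of these triangles gives the type $Q_8$.

\begin{thm}\label{main}
Let $P$ be general in its combinatorial type. Then $W_P$ is ACM if and only if one of the following holds:
\begin{enumerate}
\item[(a)] the polar of $P$ is Minkowski indecomposable;
\item[(b)] $P$ is a folded pyramid;
\item[(c)] $N\le 7$;
\item[(d)] $P$ has type $Q_8$.
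\end{enumerate}
\end{thm}

Case (a) contains the simple polytopes and the pyramids, and it forces $d\le N$. In particular, a general simplicial polytope has ACM Wachspress variety if and only if $N\le7$.

In case (a) we can say much more, under an explicit hypothesis. Call $P$ \emph{transversal} if no four facet planes pass through a point of $\PP^3$ other than a vertex. General polytopes of every type are transversal (Lemma~\ref{generic}). Put $S=\C[t_v: v\text{ a vertex}]$, $R=S/I_{W_P}$, and
\[
\rho=\sum_F(k_F-3)=2N-d-4.
\]

\begin{thm}\label{positive}
Let $P$ be transversal, with indecomposable polar and $\delta$ belts.
\begin{enumerate}
\item $R$ is normal and Cohen--Macaulay, of regularity at most three.
\item The Hilbert series of $R$ is $(1+(N-4)z+h_2z^2+h_3z^3)/(1-z)^4$, where
\[
h_2=\binom{N-3}{2}-\rho-\binom{N-d+1}{2}+\delta,\qquad
h_3=\binom{d-4}{3}-\sum_v\binom{k_v-3}{3}.
\]
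\item $I_{W_P}$ is generated by the forms of degree at most four in Definition~\ref{equations}.
\end{enumerate}
\end{thm}

We do not determine initial ideals or full Betti tables.

In \S2 we filter the sheaf generated by the Wachspress coordinates by the faces of $P$, and compute its cohomology. In \S3 we resolve this sheaf and prove Theorem~\ref{positive}. In \S4 we show, by deleting edges, that the Wachspress map is birational on the adjoint surface whenever (a), (c) and (d) fail. In that situation an ACM Wachspress variety must be projectively normal, and in \S5 we find obstructions in degrees two and three.

The projection $\tau$, and the use of scalar products and determinants of linear syzygies as equations, come from \cite{IS}. The equations for concurrent lines are those of Ponce, Sturmfels and Trager \cite{PST}. We take direct images of Koszul complexes as in \cite{Wey}, and use Jacobian duals as in \cite{MU}. Winter \cite{Win} relates Wachspress coordinates to the rigidity of coned frameworks. For adjoint surfaces of simple arrangements, see also \cite{BKP}.

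\subsection{Background on Wachspress coordinates}
View $P$ as a cone in $\R^4\subset V=\C^4$, with vertices represented by unit vectors and facets defined by forms $\ell_F\ge0$. By convexity, any three vertices are linearly independent, as are any three of the $\ell_F$. Let $V_G$ be the span of a face $G$, allowing $G=\emptyset$ and $G=P$. Put
\[
\omega_G(x)=\int_{\mathrm{cone}(\ell_F\,:\,F\supseteq G)}e^{-\xi(x)}\,d\xi,
\]
with Euclidean measure. This is a rational function on $V/V_G$. Up to positive constants, $\omega_P=1$, $\omega_F=1/\ell_F$, and $\omega_e=1/(\ell_F\ell_{F'})$ for an edge $e=F\cap F'$. The divergence theorem gives Warren's linear precision for every face figure \cite{War,JSWD}:
\begin{equation}\label{precision}
\ell\,\omega_G=\sum_{G'\gtrdot G}\ell(n_{G'/G})\,\omega_{G'}\qquad(\ell\in V_G^\perp).
\end{equation}
Here $G'$ runs over the faces covering $G$, and $n_{G'/G}\in V_{G'}$ is the inner unit normal to $V_G$.

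The Wachspress map is $w(x)=(\omega_v(x))_v$. Put $\tau=\sum_v t_v\,v\in V\otimes S_1$. By \eqref{precision}, $\tau(w(x))=\omega_\emptyset(x)\,x$, so $w$ is birational onto $W=W_P$. The \emph{center} $\CC=\{\tau=0\}\subset\C^N$ has dimension $N-4$; we use the same letter for its projectivization.

The polynomial $\omega_\emptyset\prod_F\ell_F$ has degree $d-4$ and defines the \emph{adjoint surface} $A$. The surface $A$ meets the plane of a facet $F$ in the adjoint curve of $F$ together with the \emph{residual lines}, which are cut out by the planes of the facets not adjacent to $F$.

We use the following results of \cite[\S\S2,5]{IS} for a convex $k$-gon with $k\ge4$. Let $Y$ be the set of external vertices, that is, of intersections of lines of nonadjacent sides. Let $\alpha$ be the adjoint, of degree $k-3$, and let $b_1,\dots,b_k$ be the numerators of the coordinates, of degree $k-2$.
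\begin{itemize}
\item On the line of a side, $\alpha$ vanishes only at points of $Y$.
\item $I_Y=(\alpha,b_1,\dots,b_k)$ is minimally generated by $\alpha$ and $k-3$ forms of degree $k-2$. It has $k-3$ syzygies, all of degree $k-1$.
\item The blowup $B$ of $Y$ is mapped to the Wachspress surface by a divisor $D_B$. The map is an isomorphism for $k\ge5$ and contracts a $(-1)$-curve for $k=4$. The image is ACM of regularity at most two. Hence for $n\ge0$ the divisor $nD_B$ has no higher cohomology, and its sections are spanned by products of the $b_i$.
\end{itemize}

\subsection{Background on polytopes}
By Steinitz's theorems, the graphs of $3$-polytopes are the simple planar $3$-connected graphs, and the realizations of each form a real analytic manifold which is connected up to reflection \cite{RG}. \emph{General} means outside a proper algebraic subset of this manifold. We also need three other results.
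\begin{enumerate}
\item[(P1)] (Dehn, Alexandrov; see \cite{Whi}.) The edge framework of $P$ has no nonzero self-stress, even after noncrossing diagonals are added to facets. Here a self-stress is a family of edge weights with $\sum_u z_{uv}u\in\C v$ for every $v$.
\item[(P2)] (Tutte \cite{Tut}.) A simple $3$-connected graph other than a wheel has an edge whose deletion or contraction is simple and $3$-connected.
\item[(P3)] If $d>N$, some edge can be deleted from the graph of $P$ leaving it $3$-connected. Indeed, by \cite{NRU}, a minimally $3$-connected graph whose edges are doubly covered by $d$ cycles has at least $2d-2$ edges, while $P$ has $N+d-2$ edges.
\end{enumerate}

Let $m$ be the dimension of the space of functions on the vertices which are linear on each $V_F$, modulo $V^*$. Such functions are differences of support functions of summands of dilates of the polar. So the polar is indecomposable if and only if $m=0$. Put
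\[
g=m+N-d.
\]
Let $\CC_F\subseteq\CC$ be the space of linear dependencies among the vertices of $F$. Then $\sum_F\CC_F$ has dimension $N-4-m$, so the kernel of $\bigoplus_F\CC_F\to\CC$ has dimension $\rho-(N-4-m)=g$. A nonzero element of this kernel shows the following.
\begin{enumerate}
\item[(P4)] If $g\ge1$, there is a set of at least three facets, each of which has at least four vertices lying on others in the set. If the set has just three facets, it is a belt.
\end{enumerate}

\section{The sheaf $\M$ and the Wachspress threefold}
\subsection{Filtration by faces}
Let $T=\Sym V^*$, and let $T_G$ be the coordinate ring of $V_G$. Grade $M=\sum_{G\ne\emptyset}T\omega_G$ so that $\omega_G$ has degree $\dim G$, and let $\M$ be the associated sheaf on $\PP^3$. Multiplication by $\prod\ell_F$ identifies $\M$ with an ideal sheaf twisted by $d-3$.

\begin{lem}\label{filtration}
The module $M$ has a filtration with quotients $\bigoplus_{\dim G=i}T_G(-i)$, and \eqref{precision} for $G\neq\emptyset$ is a presentation of $M$. The $\omega_v$ generate $M$.
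\end{lem}
\begin{proof}
Let $M^i=\sum_{\dim G\ge i}T\omega_G$. By \eqref{precision}, $\bigoplus_{\dim G=i}T_G(-i)$ surjects onto $M^i/M^{i+1}$. Injectivity can be checked at the generic point of each $V_G$. There $\omega_G$ has order $i-3$, while all elements of $M^{i+1}$ have order at least $i-2$. This proves the first two claims.

Let $\theta_e$ be the angle between the ends of $e$. If $\lambda_v\in v^\perp$ for all $v$, then \eqref{precision} gives
\[
\sum_v\lambda_v\omega_v=\sum_{e=uv}\frac{\lambda_u(v)+\lambda_v(u)}{\sin\theta_e}\,\omega_e .
\]
This is the rigidity map of the edge framework, and it is surjective by (P1). So the $\omega_v$ generate every $\omega_e$. The $\omega_F$ and $\omega_P$ are multiples of these.
\end{proof}

Thus the linear syzygies of the $\omega_v$ are the infinitesimal flexes of the edge framework. They form a space of dimension $3N-(N+d-2)=\rho+6$.

\begin{lem}\label{cohomology}
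The only possibly nonzero cohomology groups of $\M$, $\M(-1)$ and $\M(-2)$ are
\[
H^0(\M)=S_1,\quad H^0(\M(-1))=\C\,\omega_\emptyset,\quad H^1(\M(-2))=\C^g,\quad H^2(\M(-2))=\C^m.
\]
\end{lem}
\begin{proof}
The claim for $\M$ is immediate from the filtration. For $j\ge1$, duality shows that $H^i(\M(-j))^*$ is the degree $j-1$ part of the $i$th homology of a complex of graded $T$-modules
\[
T\longrightarrow\bigoplus_F T_F\longrightarrow\bigoplus_e T_e\longrightarrow\bigoplus_v T_v .
\]
A component $T_{G'}\to T_G$ is zero unless $G\subset G'$. In that case it is a nonzero multiple of restriction, since the corresponding extension is nonsplit by \eqref{precision}. The boundary of each face has a unique fundamental cycle up to scale. We may therefore rescale the summands, by induction on dimension, so that these multiples are the cellular incidence numbers.

In degree zero we obtain the chain complex of a ball. In degree one the complex is exact at both ends. Its homology at $\bigoplus T_F$ consists of the families of linear forms agreeing along edges, modulo $V^*$, and so has dimension $m$. The Euler characteristic is $d-N$, which gives the value $g$.
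\end{proof}

For $p\in V\setminus0$, let $Z_p$ be the space of solutions $(z_G)_{G\neq\emptyset}$ of
\begin{equation}\label{fiber}
\ell(p)\,z_G=\sum_{G'\gtrdot G}\ell(n_{G'/G})\,z_{G'}\qquad(\ell\in V_G^\perp).
\end{equation}
By Lemma~\ref{filtration}, the vertex coordinates embed $Z_p$ in $\C^N$ as the fiber of $\PP(\M)\subset\PP^3\times\PP^{N-1}$ over $p$. If $p\notin V_G$, then $z_G$ is determined by the coordinates of larger faces. Likewise the stalk $\M_p$ is generated by the $\omega_G$ with $p\in V_G$.

Suppose $G$ is a facet or an edge, and $p$ lies in $V_G$ but in the span of no smaller face. Then \eqref{precision} for $G$ itself gives a solution $\beta_G(p)\in Z_p$ supported on the faces of $G$. Its vertex part is the Wachspress vector of $p$ with respect to $G$. For an edge it is never in $\CC$. For a facet it lies in $\CC$ exactly when $p$ is on the adjoint curve of $G$.

\subsection{Local structure}
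For the rest of \S2 and in \S3, $P$ is transversal. At a point which is not a vertex, $\M$ is then locally isomorphic to one of the ideals
\begin{equation}\label{monomial}
(1),\quad(x,y),\quad(x,yz),\quad(xy,yz,zx),\quad(x,y,z).
\end{equation}
The fourth occurs where the planes of three pairwise nonadjacent facets meet, and the fifth where the planes of a belt meet. At a vertex $v$ of degree at least four, $\M$ is the ideal $I_Y\subset\C[x,y,z]$ of the vertex figure. For every vertex, $\dim Z_v=k_v-2$.

Let $X=\operatorname{Proj}\bigoplus_j\M^j\subseteq\PP(\M)$ be the graph of $w$. Let $H$ and $D$ be the hyperplane classes from $\PP^3$ and $\PP^{N-1}$. Fix a resolution $\widetilde X$ of $X$, with projection $\mu:\widetilde X\to\PP^3$.

\begin{lem}\label{local}
\begin{enumerate}
\item $R\mu_*\OO(jD)=\M^j$ for $j\ge0$. In particular $X$ is normal.
\item $\chi(K_{\widetilde X}+D)=\binom{d-4}3-\sum_v\binom{k_v-3}3$.
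\item The kernel of $\Sym\M\to\bigoplus\M^j$ is supported at the vertices. At $v$, write a minimal presentation of $\Sym\M_v$ as $(x,y,z)\Theta=0$, where $\Theta$ is a $3\times(k_v-3)$ matrix, linear in the generators. Then the kernel is generated by the $3\times3$ minors of $\Theta$ and is killed by $\mm_v$.
\item No component of the fiber of $X$ over a vertex lies in $\CC$.
\end{enumerate}
\end{lem}
\begin{proof}
The ideals \eqref{monomial} are normal monomial ideals of linear type, with trivial multiplier ideals. Toric vanishing gives (1) for them. So we work at a vertex of degree $k\ge4$, with the notation of \S1.2.

Let $Z\to\C^3$ be the total space of $\OO_B(-H)$, with zero section $Z_0=\{u=0\}$. Let $E$ be the pullback of the exceptional divisor of $B$. Then
\[
I_Y\OO_Z=\OO(-(k-3)Z_0-E)\cdot(u,\tilde\alpha),\qquad K_{Z/\C^3}=2Z_0+E,
\]
where $\tilde\alpha$ is the section of $D_B-H$ given by $\alpha$. The blowup of the regular sequence $(u,\tilde\alpha)$ has only singularities $ut=\tilde\alpha$, which are compound Du Val and hence canonical. Its tautological sheaves $\OO(j)$ push forward to $(u,\tilde\alpha)^j$ with no higher direct images.

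Decomposing by degree, the cohomology in (1) is therefore the sum of the cohomology on $B$ of the divisors $nD_B$ for $0\le n<j$ and $jD_B+nH$ for $n\ge0$. The first family has no higher cohomology, and contributes $\alpha^{j-n}$ times products of $n$ of the $b_i$. For the second family, take symmetric powers of
\[
0\to\OO_{\PP^2}(-1)^{k-3}\to\OO_{\PP^2}(1)\oplus\OO_{\PP^2}^{k-3}\to\mathcal I_Y(k-2)\to0 .
\]
They show that $\mathcal I_Y^j(j(k-2))$ is $0$-regular. So there is no higher cohomology, and the sections are generated by $H^0(jD_B)$. Together these sections form $I_Y^j$, proving (1).

The same formulas show that the multiplier ideal of $I_Y$ is $\mm^{\max(k-5,0)}$, of colength $\binom{k-3}3$. Local vanishing \cite[Theorem 9.4.1]{Laz} gives (2).

Put $n=k-3$, and let $\zeta_0,\dots,\zeta_n$ correspond to the generators of $I_Y$, with $\zeta_0$ corresponding to $\alpha$. Modulo $\mm$, the matrix $\Theta$ is independent of choices up to change of bases, and it does not involve $\zeta_0$. If $n\le2$, the symmetric algebra is a complete intersection with no component over the origin, so it is the Rees algebra.

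If $n\ge3$, the rank drop locus of $\Theta\bmod\mm$ in $\PP^{n-1}$ is the image of the curve $\tilde\alpha=0$ in $B=\PP(\mathcal I_Y)$. Hence the ideal $((x,y,z)\Theta)+I_3(\Theta)$ has height $n$ and no minimal prime containing $\mm$. An ideal of this form and height is perfect \cite{BKM}. Since $\mm I_3(\Theta)\subseteq((x,y,z)\Theta)$ by Cramer's rule, it is the Rees ideal. This proves (3).

In both cases the fiber of $X$ is a cone with apex the $\zeta_0$-point. This is the coordinate point of $v$, which is not in $\CC$. This proves (4).
\end{proof}

\begin{prop}\label{criterion}
Suppose that $S\to\bigoplus_{j\ge0}H^0(\M^j)$ is surjective, and that $H^i(\M^j)=0$ for $i>0$, $j\ge0$. Then $R$ is normal and Cohen--Macaulay of regularity at most three, and $h_3$ is as in Theorem~\ref{positive}.
\end{prop}
\begin{proof}
By Lemma~\ref{local}, $R=\bigoplus H^0(\widetilde X,jD)$ is normal. The Leray spectral sequence for $j\gg0$ gives $Rw_*\OO_{\widetilde X}=\OO_W$. Thus $H^i(\OO_W(j))=0$ for $i>0$ and $j\ge0$. It also vanishes for $i<3$ and $j<0$, by Kawamata--Viehweg vanishing. Finally, $h_3=-\chi(\OO_W(-1))=\chi(K_{\widetilde X}+D)$.
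\end{proof}

\section{The Wachspress quadrics, cubics and quartics}
\subsection{The syzygy sheaf}
Let $\E=\ker(S_1\otimes\OO\to\M)$, and let $\U_i=\Omega^i_{\PP^3}(i)\subset\bigwedge^iV^*\otimes\OO$. Each $\U_i$ is $1$-regular, and $\U_3=\OO(-1)$. We identify $\bigwedge^3V$ with $V^*$ and $\bigwedge^4V$ with $\C$.

A map $\U_i\to\E$ is an element $\sigma\in\bigwedge^iV\otimes S_1$ with $x\wedge\sigma(w(x))=0$. Geometrically, $\sigma(w(x))$ is a point, line or plane through $x$. For $i=1$ we have $\tau$, and for $i=3$ we have the linear syzygies $\Lambda$. For $i=2$ we speak of \emph{line syzygies} $\pi$, and call those of the form $y\wedge\tau$ with $y\in V$ \emph{trivial}.

Put $\E'=\E/\tau(\U_1)\subseteq\CC^*\otimes\OO$. Passing from $\E$ to $\E'$ amounts to restricting syzygies to $\CC$. The restricted linear syzygies form a space of dimension $\rho$.

\begin{lem}\label{resolution}
Line syzygies modulo trivial ones form a space naturally isomorphic to $H^2(\E'(-2))=\C^g$. Choose a basis $\pi_1,\dots,\pi_g$. Choose a basis $\Lambda_1,\dots,\Lambda_s$ of the linear syzygies modulo the span of all $y\wedge y'\wedge\tau$ and $y\wedge\pi_a$. Then $\E=\LL\oplus\OO(-2)^m$, and these syzygies give an exact sequence
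\[
0\longrightarrow\OO(-1)^\kappa\longrightarrow\U:=\U_1\oplus\U_2^g\oplus\U_3^s\longrightarrow\LL\longrightarrow0,\qquad \kappa=4g+s-\rho .
\]
If $g=0$, then $\kappa=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{cohomology}, the only cohomology of $\E$, $\E(-1)$ and $\E(-2)$ is
\[
H^1(\E(-1))=\C,\qquad H^2(\E(-2))=\C^g,\qquad H^3(\E(-2))=\C^m .
\]
Also $H^1(\E(1))=0$ by Lemma~\ref{filtration}. So $\E$ is $2$-regular. Serre duality gives $m$ independent maps $\E(2)\to\OO$. Since $\E(2)$ is globally generated, they split off $\OO^m$. The complement $\LL$ is $1$-regular.

The map $\tau$ accounts for $H^1(\E(-1))$, so $\E'$ and $\E'(-1)$ have no cohomology. The Koszul resolution $0\to\OO(-2)\to\OO(-1)^4\to\OO^6\to\U_2^*\to0$ now gives $\Hom(\U_2,\E')\simeq H^2(\E'(-2))$. By naturality, $\pi$ goes to the image of a generator of $H^2(\U_2(-2))=\C$. Since $\Hom(\U_2,\U_1)=V$ and $\Ext^1(\U_2,\U_1)=0$, the first claim follows.

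The map $\U\to\E$ lands in $\LL$. It is onto $\LL$ because $\LL(1)$ is globally generated. It is an isomorphism on all cohomology in twists $0,-1,-2$, so its kernel has no cohomology in these twists. Such a sheaf on $\PP^3$ is a sum of copies of $\OO(-1)$ \cite[Proposition 2.1]{ES}. Counting sections in twist $1$ gives $\kappa$, and $s=\rho$ if $g=0$.
\end{proof}

\subsection{The equations}
On $W$, the point $\tau$, the lines $\pi_a$ and the planes $\Lambda_i$ are concurrent. Write $\pi(\Lambda)\in V\otimes S_2$ for the contraction, which is the point where a line meets a plane.

\begin{defn}\label{equations}
Let $J\subset S$ be generated by the components of the following expressions, for all indices and all $y\in V$:
\begin{itemize}
\item the quadrics $\tau\wedge\pi_a$, $\ \Lambda_i(\tau)$ and $\pi_a\wedge\pi_b$;
\item the cubics $\Lambda_j(\pi_a(\Lambda_i))$ and $\pi_a(\Lambda_i)\wedge\pi_b$, and the maximal minors of the $3\times4$ matrix with rows $y\wedge\pi_a$, $y\wedge\pi_b$, $y\wedge\pi_c$;
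\item the quartics $\det(\Lambda_i,\Lambda_j,\Lambda_k,\Lambda_l)$.
\end{itemize}
The \emph{vertex cubics} at $v$ are the $3\times3$ determinants of triples of linear syzygies lying in $v^\perp\otimes S_1$.
\end{defn}

Let $\K$ be the graded symmetric algebra of the complex
\[
\OO(-1)^\kappa\longrightarrow\U\oplus\OO(-2)^m\longrightarrow S_1\otimes\OO
\]
which resolves $\M$. Let $\K'$ be the subcomplex obtained by omitting $\OO(-2)^m$. Outside a finite set, $\M$ is locally $(1)$ or $(x,y)$, so the higher homology of $\K$ has finite support. Hence $\HH^i(\K)=H^i(\Sym\M)$ for $i\ge0$.

\begin{prop}\label{koszul}
$\HH^0(\K')=S/J$, and $\HH^i(\K')=0$ for $i>0$.
\end{prop}
\begin{proof}
The terms of $\K'$ are $\Sym^n\C^\kappa\otimes(\bigwedge^j\U)(-n)\otimes S(-n-j)$, in homological degree $j+2n$. Regularity is subadditive for tensor products of bundles, so $(\bigwedge^j\U)(-n)$ is $(j+n)$-regular. Thus its $H^q$ vanishes for $q\ge j+n\ge1$.

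In the hypercohomology spectral sequence, the only term of total degree $\ge0$ is therefore $S$. The terms of total degree $-1$ are $H^{j-1}(\bigwedge^j\U)\otimes S(-j)$. Their images generate the kernel of $S\to\HH^0(\K')$.

The same argument applies when the entries of $\tau$, $\pi_a$, $\Lambda_i$ are independent variables and $\kappa=0$. The complex then resolves the structure sheaf of the vector bundle of tuples passing through $x\in\PP^3$, so the kernel is the prime ideal of concurrent tuples. Specializing the variables maps this complex to $\K'$, and is the identity on each $H^{j-1}(\bigwedge^j\U)$. So it suffices to show that the listed forms generate the ideal of concurrent tuples.

By polarization, we need only consider multilinear generators. By Bott's theorem \cite{Wey}, the nonzero groups $H^{j-1}(\U_{i_1}\otimes\dots\otimes\U_{i_j})$ are irreducible under $\mathrm{SL}(V)$, and are as follows:
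\[
\begin{array}{c|cccccccc}
i_1\cdots i_j&11&12&13&22&233&223&222&3333\\ \hline
\dim&6&4&1&1&1&4&10&1
\end{array}
\]
The first column gives $\tau\wedge\tau=0$. In each other multidegree, Definition~\ref{equations} supplies a nonzero representation of equations. It is not implied by equations of lower degree: for $223$ take two meeting lines and a general plane, for $222$ take three general coplanar lines, and in the other cases there are no equations of lower degree. So these equations account for all minimal generators.
\end{proof}

\begin{cor}\label{degreetwo}
There is an exact sequence $0\to(S/J)_2\to H^0(\M^2)\to\C^{gm}\to0$, and $h^1(\M^2)=\binom m2$.
\end{cor}
\begin{proof}
We have $\Sym^2\M=\M^2$ by Lemma~\ref{local}. In degree two, $\K/\K'$ is built from $S_1\otimes\OO(-2)^m[1]$, $\LL(-2)^m[2]$ and $\OO(-4)^{\binom m2}[2]$. The only cohomology comes from $H^2(\LL(-2))=\C^g$ and $H^3(\OO(-4))=\C$. The last two pieces are direct summands of one step of the filtration, so there is no differential between them.
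\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Here $m=0$ and $\K=\K'$. So $H^0(\Sym\M)=S/J$, and there is no higher cohomology. By Lemma~\ref{local}(3), $\M^j$ is the quotient of $\Sym^j\M$ by a sheaf of finite length. Proposition~\ref{criterion} now gives (1) and the value of $h_3$.

The ideal $I_W/J$ is the sum of the torsion modules at the vertices. Since $\E(1)$ is globally generated, the columns of $\Theta$ at $v$ can be taken to be global linear syzygies vanishing at $v$. By Cramer's rule a vertex cubic at $v$ is a section of $\Sym\M$ supported at $v$. So Lemma~\ref{local}(3) shows that $J$ and the vertex cubics generate $I_W$.

It remains to find $h_2$. The table gives $\chi(\bigwedge^2\U)=-4g-s-\binom{g+1}2$, and $\chi(\U(-1))=-1$. Hence the degree two part of $\K$ has Euler characteristic $\dim S_2-\rho-\binom{g+1}2$. It resolves $\M^2$ wherever $\M$ has projective dimension at most one, that is, away from the points of belts.

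At the point of a belt, it is homotopy equivalent to the symmetric square of the Koszul resolution of $\mm$. Its Hilbert numerator there is $6z^2-9z^3+6z^4-3z^5+z^6$, which is that of $\mm^2$ minus $z^3(1-z)^3$. Therefore $\dim R_2=\dim S_2-\rho-\binom{g+1}2+\delta$. Since $g=N-d$, this proves (2).
\end{proof}

\section{The adjoint surface of a general polytope}
\subsection{General polytopes}
\begin{lem}\label{generic}
A general polytope of any type is transversal. Moreover, if $F,G,G'$ are pairwise nonadjacent facets with no common vertex, the intersection point of their planes is not on the adjoint curve of $F$.
\end{lem}
\begin{proof}
We use a count going back to Cauchy and Steinitz. Realizations form an open subset of the solutions of the equations $\ell_K(v)=0$, for $v\in K$. The incidence graph of vertices and facets is planar and bipartite. For a connected subgraph $\Gamma$ of minimum degree at least two, Euler's formula says
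\begin{equation}\label{euler}
\sum_{\text{nodes}}(4-\deg)=8+\sum_{\text{regions}}(\text{length}-4).
\end{equation}
Two vertices lie on at most two facets. Hence:
\begin{itemize}
\item[$(*)$] If all regions of $\Gamma$ have length four and all its vertex nodes have degree at least three, then no facet node has degree two.
\end{itemize}

The support of a linear relation among the differentials of the incidence equations would have minimum degree four, contradicting \eqref{euler}. So the differentials are independent. Consequently, if a function $\varphi$ vanishes on the realization space, there are scalars $c_{vK}$ with
\[
\partial\varphi/\partial v=\sum_Kc_{vK}\ell_K,\qquad \partial\varphi/\partial\ell_K=\sum_vc_{vK}v .
\]
In the support of $c$, a node with zero derivative has degree at least four.

Suppose four facets with no common vertex always have planes meeting at a point $p$. Let $\varphi$ be the determinant of their forms. Its derivatives at these four nodes are nonzero multiples of $p$, so they have degree at least two. On a component of the support, \eqref{euler} forces all four to have degree two and all regions to have length four. This contradicts $(*)$.

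For the second claim, let $p$ be the intersection point. By transversality, $p$ is on no edge line of $F$. Let $\varphi$ be the value at $p$ of the function $\omega_\emptyset$ of the polygon $F$, and suppose $\varphi$ vanishes identically. It depends only on $\ell_F,\ell_G,\ell_{G'}$ and the vertices of $F$. Its derivatives at $G$ and $G'$ are multiples of $p$.

Let $v^-,v,v^+$ be consecutive vertices of $F$. Cutting off their triangle shows that the derivative of $\varphi$ at $v$ in the direction $v^-$ is
\[
\pm\frac{|v^-\,v\,v^+|^2}{|v^-\,v\,p|\,|v\,v^+\,p|^2}\neq0,
\]
and similarly for $v^+$. Add all incidences of $F$ to the support of $c$, and let $\Gamma$ be the component of $F$. Each vertex $v$ of $F$ has degree at least two in $\Gamma$. If its only neighbors are $F$ and $K$, then $\ell_K(v^\pm)\ne0$, so $K\cap F=\{v\}$ and $v$ lies on no $4$-cycle.

Let $n$ be the number of such vertices. The left side of \eqref{euler} is at most $(4-k_F)+(k_F+n)+4=8+n$. At least $n$ of the corners at the node $F$ lie in regions of length at least six. A region with $j$ corners at $F$ has length at least $4j$. So the right side is at least $8+2n$. Thus $n=0$ and equality holds throughout, which again contradicts $(*)$.
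\end{proof}

\begin{lem}\label{unfold}
Suppose that deleting or contracting an edge $e$ of the graph of $P$ gives a simple $3$-connected graph. Then every realization $P'$ of that graph is a limit of polytopes of the type of $P$.
\end{lem}
\begin{proof}
By polarity it suffices to treat deletion. Then $e$ is a diagonal dividing a facet $F$ of $P'$ into $F_1$ and $F_2$. Choose a vertex $u\in F_2\setminus e$, and add the equation $\ell_{F_1}(u)=\varepsilon$ to the incidence equations of $P$.

We claim that the differentials are independent at $P'$. Merging the nodes $F_1,F_2$ turns a relation into a relation for $P'$, which is zero. So the coefficients at $F_1$ are supported on $u$ and the ends of $e$. These three vectors are independent, so the relation vanishes. The implicit function theorem gives solutions near $P'$, and for small $\varepsilon>0$ they are convex polytopes of the required type.
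\end{proof}

From now on $P$ is general and $N\ge5$. Let $\widetilde A\in|D-H|$ be the divisor of $\omega_\emptyset$ on $X$. It is the scheme-theoretic preimage of $\CC$. Let $\overline A=w(\widetilde A)$.

\begin{prop}\label{adjoint}
The divisors $A$ and $\widetilde A$ are reduced and irreducible. The variety $\overline A$ spans $\CC$, and the quadrics on $\CC$ containing it are spanned by the $\pi_a\wedge\pi_b$.
\end{prop}
\begin{proof}
For a pyramid, $A$ is the cone over the adjoint curve of a general polygon, which is smooth \cite[Corollary 7.14]{Tel}. For other types we induct on the number of edges, using (P2) and Lemma~\ref{unfold}. Under a contraction, the adjoint polynomial tends to that of $P'$, so it is irreducible.

Under a deletion, it tends to $\ell_F$ times that of $P'$. If it is reducible, then $A$ contains a plane close to the plane of $F$. Let $K\ne F_2$ be a facet adjacent to $F_1$. The only line of $A$ in the plane of $K$ which is close to the line $K\cap F_1$ is the residual line of $K$ and $F_2$. So our plane contains this residual line. There are at least two such $K$, so it is the plane of $F_2$. But $A$ contains no facet plane.

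Next, $\widetilde A$ contains no exceptional divisor of $X\to\PP^3$. A residual line in the plane of $F$ avoids the external vertices of $F$ by transversality. So it is not contained in the adjoint curve of $F$, and $\beta_F(p)\notin\CC$ at its general point. Where three pairwise nonadjacent facet planes meet, $Z_p\not\subseteq\CC$ by Lemma~\ref{generic}. At the point of a belt the same follows from $\beta_e(p)\notin\CC$. At vertices we use Lemma~\ref{local}(4).

A linear form vanishing on $\widetilde A$ lies in $\omega_\emptyset V^*$, so it is a combination of the entries of $\tau$. A quadric vanishing on $\widetilde A$ lies in $\omega_\emptyset H^0(\M(1))=\omega_\emptyset V^*S_1$. So it belongs to $(\tau)+I_W$, and Corollary~\ref{degreetwo} applies.
\end{proof}

The proof also shows that
\begin{equation}\label{dims}
\dim(Z_p\cap\CC)\le2\ \text{ if $p$ is not a vertex},\qquad \dim(Z_v\cap\CC)=k_v-3.
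\end{equation}

\begin{lem}\label{lines}
Let $d\ge7$, let $\pi$ be a nontrivial line syzygy, and let $U=\pi(\CC)\subseteq\bigwedge^2V$. Then either $\dim U\ge4$, in which case $\pi\wedge\pi\neq0$ on $\CC$, or $U=p\wedge V$ for the point $p$ of a belt. In the second case $p$ determines $\pi|_\CC$ up to a scalar.
\end{lem}
\begin{proof}
The lines $\pi(t)$, for $t\in\overline A$, form an irreducible family which spans $\PP(U)$ and covers $A$. Suppose $\dim U\le3$. Then the lines lie in a plane, or form a ruling of a quadric, or $U=p\wedge V$. As $A$ is irreducible of degree at least three, the last case holds.

The map $\U_2\to\E'$ then factors through the cokernel $\mathcal N$ of $\OO(-2)\to(V/p)\otimes\OO(-1)$. The group $H^2(\mathcal N(-2))=H^3(\OO(-4))$ is the image of the local cohomology $H^2_p(\mathcal N(-2))$. So the class of $\pi$ comes from $H^2_p(\E'(-2))$. This group is $\C$ at the point of a belt. It vanishes at all other points, where $\E'$ is locally free.
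\end{proof}

\subsection{Birationality on the adjoint}
Call $P$ \emph{good} if $\widetilde A\to\overline A$ is birational. This is a constructible condition, so it holds generally or fails generally in each type.

\begin{thm}\label{good}
Let $P$ be general with $N\ge8$, and suppose that $m\ge1$ or $d=N$. If $P$ is neither a pyramid nor of type $Q_8$, then $P$ is good.
\end{thm}

We argue by induction on $d$. The next two lemmas give the initial cases.

\begin{lem}\label{baseone}
Theorem~\ref{good} holds if $m=0$, and for folded pyramids.
\end{lem}
\begin{proof}
If $m=0$, then $d=N$, $g=0$ and $s=N-4=\sum_v(k_v-3)$. Subtracting the number of residual lines from $(d-3)^2$ gives $HD^2=1+s+\binom s2$. By Theorem~\ref{positive},
\[
D^2\widetilde A=D^3-HD^2\ge\binom s3-\sum_v\binom{k_v-3}3 .
\]
This is positive unless some $k_v=N-1$, that is, unless $P$ is a pyramid. So $\widetilde A\to\overline A$ is generically finite. The fibers of $\PP(\M)\to\PP^{N-1}$ are linear spaces, and they differ from those of $X$ only at vertices. So a general fiber of $\widetilde A$ is one point.

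A folded pyramid has $m=1$, $g=0$ and $s=N-5$. At its apex $v$ we have $Z_v\supset\CC$ by \eqref{dims}. So for $t\in\CC$, the planes $\Lambda_i(t)$ and the quadric given by the summand $\OO(-2)$ all contain $v$.

Suppose the $\Lambda_i(t)$ have rank at most one on $\overline A$. Since $\overline A$ lies on no quadric, the same holds on $\CC$. As the $\Lambda_i$ are independent, they are then multiples of one fixed form on $V$, and $A$ is a plane. This is false. So the general fiber of $\widetilde A$ lies on a line through $v$, where the quadric leaves either one further point or the whole line. The whole line would make $A$ a cone with apex $v$, but $A$ has degree $N-3$ and multiplicity $N-4$ at $v$. So $P$ is good.
\end{proof}

\begin{lem}\label{basetwo}
Theorem~\ref{good} holds if $m\ge1$ and $d\le N$.
\end{lem}
\begin{proof}
Here $g\ge1$ and $\rho\ge N-4\ge4$. Also $d\ge7$, since $P$ is not simple. Suppose $P$ is not good, and restrict all syzygies to $\CC$. A general $t\in\overline A$ has two preimages $x\ne x'$. Every $\pi(t)$ is a multiple of $x\wedge x'$, and every plane $\Lambda(t)$ contains this line. In particular all nontrivial line syzygies have the same space $U$.

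\emph{Step 1: $g=1$.} Otherwise $\dim U\ge4$ by Lemma~\ref{lines}. In a basis of $U$, the entries of the $\pi_i$ form a matrix of linear forms which has rank one on $\overline A$. Write it as $(f_ih_j)$, where each of the families $(f_i)$ and $(h_j)$ is linearly independent.

Take the valuation of a flag at a smooth point of $\overline A$. After changing bases, the $f_i$ have increasing values $a_i$ and the $h_j$ have increasing values $b_j$. Choose coordinates $y_\gamma$ on $\CC$ with distinct values $\gamma$, and use the lexicographic order in which smaller values come first. The minor with rows $i<k$ and columns $l<j$ has leading monomial $y_{a_i+b_l}\,y_{a_k+b_j}$.

The minors with $j=2$ give $\binom g2$ distinct leading monomials. Those with $k=g$, $j=3$ give at least $g$ more, and those with $k=g$, $j=4$ give at least one more. So $\overline A$ lies on more than $\binom{g+1}2$ independent quadrics, contrary to Proposition~\ref{adjoint}.

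\emph{Step 2: every linear syzygy is of the form $y\wedge\pi$.} The quadrics $\pi(\Lambda)$ vanish on $\overline A$, so $\pi(\Lambda)=(\pi\wedge\pi)y$ for a constant $y\in V$. Subtracting a multiple of $y\wedge\pi$ from $\Lambda$, we may assume that $\pi(\Lambda)=0$. If $\pi\wedge\pi\neq0$, this gives $\Lambda=0$. If $U=p\wedge V$, it says that $\Lambda(p)=0$ and that $\Lambda$ is a Koszul relation on the three entries of $\pi$. This proves the claim, and in the second case gives $\rho=3$.

Since $\rho\ge4$, we conclude that $\rho=4$, $N=d=8$ and $m=1$. Now $\LL/\U_1$ is a rank three quotient of $\U_2$. Hence $\E$ is locally free, and $P$ has no belt.

\emph{Step 3: $P$ has type $Q_8$.} By (P4), $P$ has four quadrilaterals $F_1,\dots,F_4$ and four triangles. Each vertex of a quadrilateral lies on at least two quadrilaterals. Suppose the quadrilaterals cover all eight vertices, each exactly twice. There are two possibilities.

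In the first, $F_i$ and $F_{i+1}$ share an edge for every $i$ modulo $4$. A function which is linear on facets is given on $F_i$ by a form $f_i$, with $f_i-f_{i+1}\in\langle\ell_{F_i},\ell_{F_{i+1}}\rangle$. The four $\ell_{F_i}$ are independent by transversality. So the $f_i$ become equal after subtracting multiples of the $\ell_{F_i}$, contradicting $m=1$.

In the second, $F_1\cap F_2$ and $F_3\cap F_4$ are edges, and the other pairs share one vertex each. A function which is linear on facets is then linear on $F_1\cup F_2$ and on $F_3\cup F_4$. As $m=1$, the four vertices common to these two sets are coplanar. They form two disjoint edges, whose lines meet in a point on four facet planes. This contradicts transversality.

So the quadrilaterals miss a vertex. They miss only one, since $\dim\sum\CC_F=3$. The convex hull of the other seven has four quadrilateral facets, and so is the cube with a contracted edge. The last vertex lies beyond just one of its two nonadjacent triangles. Thus $P$ has type $Q_8$.
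\end{proof}

\begin{lem}\label{step}
Let $d>N\ge8$. Suppose that deleting an edge $e$ of $P$ gives the graph of a polytope $P'$ which is not a pyramid and is good when general. Then a general $P$ is good.
\end{lem}
\begin{proof}
Fix a general $P'$, in which $e$ divides a facet $F$ into $F_1$ and $F_2$. In this proof $w$, $A$, $\overline A$, $\CC$ and $Z_p$ refer to $P'$. Take a general $x\in A$ and put $t=w(x)$. Then $t$ has a single preimage in the graph of $w$, and $w|_A$ is an immersion at $x$. All coordinates of $t$ are nonzero, because $\overline A$ spans $\CC$ and $P'$ is not a pyramid. We may also assume that $t$ avoids the finitely many proper closed subsets of $\overline A$ found below.

Suppose general polytopes of the type of $P$ are not good. By Lemma~\ref{unfold}, choose such polytopes $P_n\to P'$, and general points $x_n\to x$ on their adjoints. For large $n$ the Wachspress map of $P_n$ is injective on its adjoint in a fixed neighborhood of $x$. So there are points $x_n'$ outside this neighborhood, and off the facet planes, with the same image as $x_n$. Passing to a subsequence, $x'_n\to p\ne x$.

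After rescaling and passing to a further subsequence, $(\omega_G(x_n'))_G$ tends to a nonzero solution $z$ of \eqref{fiber} at $p$ for the complex $P'$ subdivided by $e$. If all $z_v$ were zero, the edge coordinates would give a self-stress. They would vanish by (P1), and then so would $z$. So we may take the vertex part of $z$ to be $t$.

The relation at $e$ reads
\[
\ell(p)z_e=\ell(n_{F_1/e})(z_{F_1}-z_{F_2})\qquad(\ell\in V_e^\perp).
\]
If $z_e=0$, then $z\in Z_p$. This is always so if $p\notin V_F$. In any case $Z_p$ has codimension at most one in the solution space $Z_p^+$. We use repeatedly that a fixed linear space containing the general $t$ must contain $\CC$.

\emph{Case 1: $p$ is not a vertex.} If $z\in Z_p$, then $p$ is a second preimage of $t$. So $p\in V_F$. By \eqref{dims}, $\dim(Z_p^+\cap\CC)\le3<\dim\CC$, so we may assume that $p$ avoids any fixed finite set. If $p$ lies on no other facet plane, or lies on an edge line of $F$, then \eqref{fiber} shows that $t$ is supported on $F$, which is false.

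Hence $p$ lies on the residual line $L$ of $F$ and a facet $G$, and $t$ is a combination of $\beta_{F_1}(p)$, $\beta_{F_2}(p)$ and $\beta_G(p)$. It follows that $F\cup G$ contains all the vertices. It also follows that $\overline A$ is swept out by the combinations lying in $\CC$, as $p$ moves on $L$.

Clear denominators. The three vectors have degrees $k_{F_1}-2$, $k_{F_2}-2$ and $k_G-2$ on $L$, with sum $N-4+|F\cap G|$. Their rank drops where $L$ meets the line of $e$. It also drops at a common vertex of $F$ and $G$, and it drops by two if these points coincide. So they generate, after saturation, a subbundle of $\OO_L^N$ of degree at least $-(N-5)$. The map $\tau$ sends this bundle nontrivially to $\OO_L(-1)$, so its kernel has degree at least $-(N-6)$. Thus the nondegenerate surface $\overline A\subset\PP^{N-5}$ has minimal degree $N-6$, and lies on a quadric. By Proposition~\ref{adjoint}, $g(P')\ge1$. As $P'$ has at least $N$ facets, $m(P')\ge1$ as well.

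Take a nonlinear function which is linear on the facets of $P'$ and zero on $F$. The form it defines on $V_G$ is nonzero on $L$, since otherwise the function is a multiple of $\ell_F$. Any nontriangular facet other than $F$ and $G$ is a quadrilateral with one edge on each, and forces this form to vanish where its plane meets $L$. By transversality there is at most one such facet. As $F$ and $G$ are not adjacent, this contradicts (P4).

\emph{Case 2: $p=v$ is a vertex.} Since $Z_v^+\supseteq\CC$, \eqref{dims} leaves two possibilities in $P'$. Either $v\notin F$ and $k_v=N-1$, or $k_v=N-2$ and $F$ is a quadrilateral $v\,a\,u\,b$, where $u$ is the only nonneighbor of $v$.

The relations at the edges through $v$ give $z_K=0$ for every $2$-cell $K\ni v$. The same holds when $v\notin V_K$. So unless $e=ab$ in the second possibility, only edges through $v$ have nonzero coordinates. Each $t_c$ with $c\neq v$ is then a fixed nonzero multiple of $z_{vc}$. If $e=ab$, the same holds after subtracting a multiple of $\beta_{F_2}(v)$, and the coordinate at $u$ then becomes zero.

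The vector $(z_{vc})_c$ is a limit of multiples of Wachspress vectors of the vertex figures of the $P_n$. Repeat the limit argument in the plane. It shows that $(z_{vc})_c$ is the vertex part of a solution of \eqref{fiber} for the limiting vertex figure, at some $y\in\PP^2$.

If $e=vu$, then $z_e\ne0$ puts $y$ on the line of the subdivided side. The solution is supported on the sides whose lines contain $y$, and so on at most five of the $N-1$ vertices. This is a contradiction.

Otherwise the limiting vertex figure is that of $P'$. Then $(z_{vc})_c$ lies on its Wachspress surface. By the relation at $v$ it also lies in the center of that surface, so it lies on a fixed curve. If $v\notin F$, this confines $t$ to a curve, a contradiction.

It remains to treat $e=ab$. For general $t\in\overline A$, the vector $\zeta(t)$ obtained by eliminating $t_u$ with $\beta_{F_2}(v)$ and omitting $t_v$ lies on the Wachspress surface of the vertex figure, up to fixed scalings. By continuity this holds for every $t\in\overline A$. Hence the support of $\zeta(t)$ is either all $N-2\ge6$ neighbors of $v$, or at most four of them.

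Choose a neighbor $c\ne a,b$ of $u$. All facets at $v$ other than $F$ are triangles. As $N\ge8$, one of them, $v\,c_1c_2$, avoids $a,b,c$. Let $q$ be the point where the line $uc$ meets its plane. By transversality, $q$ is on neither line $vc_i$. The two expressions of $q$, in terms of $u,c$ and in terms of $v,c_1,c_2$, both lie in $Z_q$. Their difference is a point of $\overline A$ with nonzero coordinates at $u,c,c_1,c_2$. For this point $\zeta$ has support exactly $\{a,b,c,c_1,c_2\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{good}]
By Lemmas~\ref{baseone} and~\ref{basetwo}, we may assume that $d>N$ and that $P$ is not a folded pyramid. Delete an edge by (P3). The result $P'$ is not a pyramid and has at least $N$ facets. If it is not $Q_8$, induction and Lemma~\ref{step} apply.

Otherwise $P$ is $Q_8$ with one diagonal added. Label the facets of $Q_8$ as
\[
1234,\quad 3465,\quad 2357,\quad 1467,\quad 567,\quad 128,\quad 278,\quad 178 .
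\]
Deleting either $12$ or $27$ from $Q_8$ leaves a $3$-connected graph. Delete from $P$ one of these two edges whose quadrilateral does not contain the diagonal. The result has eight facets, one of them a pentagon. So it is neither a pyramid nor $Q_8$, and we use it in place of $P'$.
\end{proof}

\section{The Cohen--Macaulay property}
\subsection{Small polytopes}
\begin{prop}\label{small}
If $P$ is general with $N\le7$ or of type $Q_8$, then $W$ is ACM.
\end{prop}
\begin{proof}
We may assume $m\ge1$. Substitute $\tau$ for $x$ in generators of $\E$. Outside $\CC$, the resulting forms define a scheme isomorphic to the corresponding open part of $\PP(\M)$. By Lemma~\ref{local}(3), if all $k_v\le6$ this scheme is generically reduced of dimension three. Its components are $W$ and the spaces $\PP(Z_v)\simeq\PP^3$ for $k_v=6$.

Suppose $N\le7$ and $g=0$. There are $s+m=N-4$ such forms, and $\PP(\CC)$ has dimension at most two. So they define a reduced complete intersection. Vertices of degree six occur only for $N=7$, and by planarity there are at most two. Their spaces $\PP(Z_v)$ contain the plane $\PP(\CC)$, so their union is a complete intersection. Thus $W$ is a complete intersection or is linked to one, and is ACM.

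Suppose $N\le7$ and $g\ge1$. Then $\dim\sum\CC_F\le2$, while there are at least three nontriangular facets by (P4). Minimal dependencies in two of them span $\sum\CC_F$, so $N=7$ and $m=1$. A minimal dependency in any third facet is supported on the symmetric difference of their supports. So the nontriangular facets are exactly three quadrilaterals, and $P$ is a triangular prism with a tetrahedron on one end.

Let $\ell_1,\ell_2,\ell_3$ define the quadrilaterals. The coordinates $t_1,t_2,t_3$ of the vertices at the other end are, after scaling, proportional to $\ell_1,\ell_2,\ell_3$. This gives all $\rho=3$ nontrivial linear syzygies. So our forms are one cubic and the $2\times2$ minors of the matrix with rows $(t_i)$ and $(\ell_i(\tau))$. They define a threefold in $\PP^6$. Hence the minors generate a perfect ideal of height two, and the cubic is a nonzerodivisor modulo it. The threefold is therefore ACM and reduced, and equals $W$.

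Finally, $Q_8$ has $m=g=1$, $\rho=4$, no belt, and all $k_v\le5$. By Lemma~\ref{lines}, $\pi\wedge\pi\ne0$ on $\CC$. So the $y\wedge\pi$ give all nontrivial linear syzygies. The forms $\tau\wedge\pi$ and $\pi\wedge\pi$ are the $4\times4$ Pfaffians of a skew $5\times5$ matrix. Together with the cubic, they define $W$ outside $\CC$ and a quadric surface inside $\CC$. So the Pfaffians generate a perfect ideal of height three, and we conclude as before.
\end{proof}

\subsection{The obstruction in degree three}
\begin{prop}\label{degreethree}
Let $P$ be transversal with $N\ge8$, $m=1$ and $g=0$. If $P$ is a folded pyramid, then $R$ is normal and Cohen--Macaulay of regularity at most three. Otherwise $R_3\ne H^0(\M^3)$.
\end{prop}
\begin{proof}
Here $s=N-5\ge3$, and Lemma~\ref{resolution} gives a resolution
\[
0\longrightarrow\FF=\OO(-1)^s\oplus\OO(-2)\longrightarrow\GG=\OO(1)\oplus\OO^{s+1}\longrightarrow\M\longrightarrow0.
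\]
Its symmetric cube has length three and is exact off a finite set, so it resolves $\Sym^3\M$. It shows that the cokernel of $S_3\to H^0(\Sym^3\M)$ is $H^3(\bigwedge^3\FF)=\bigwedge^2\C^s$.

Let $K_v$ be the kernel of the map of fibers $\FF(v)\to\GG(v)$. It has dimension $n_v=k_v-3$. The torsion of $\Sym^3\M$ at $v$ is the kernel of $H^3_v(\bigwedge^3\FF)\to H^3_v(\bigwedge^2\FF\otimes\GG)$. It is killed by $\mm_v$, by Lemma~\ref{local}(3). So it is the subspace $\bigwedge^3K_v$ of the socle $\bigwedge^3\FF(v)$.

The map from this socle to $H^3(\bigwedge^3\FF)$ is dual to evaluation at $v$. It is therefore the projection with kernel $\bigwedge^3\C^s$. As $\dim(K_v\cap\C^s)\ge n_v-1$, the image of $\bigwedge^3K_v$ has dimension at most $\binom{n_v-1}2$, which we take to be zero for $n_v=0$. Now $H^0(\M^3)/R_3$ is the quotient of $\bigwedge^2\C^s$ by these images.

The polytope has $2N-1$ edges, so $\sum n_v=s+3$. If it is not a folded pyramid, then all $n_v\le s$. By convexity,
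\[
\sum_v\binom{n_v-1}2\le\binom{s-1}2+1<\binom s2,
\]
and so $R_3\ne H^0(\M^3)$.

For a folded pyramid, $K_v=\FF(v)$ at the apex, so $R_3=H^0(\M^3)$. The terms of $\K$ are $\bigwedge^j\E\otimes S(-j)$, and $\bigwedge^j\E$ is $(j+1)$-regular. Thus $H^q(\bigwedge^j\E)=0$ for $q>j$. Since $g=0$, also $H^j(\bigwedge^j\E)=0$ for $j=1,2$. So $\Sym\M$ has no higher cohomology, and its sections are generated over $S$ in degrees zero and three. The hypotheses of Proposition~\ref{criterion} follow.
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (a)--(d) are sufficient by Theorem~\ref{positive} and Propositions~\ref{small} and~\ref{degreethree}. Suppose that none of them holds and that $W$ is ACM.

By Theorem~\ref{good}, $P$ is good. The map $w:X\to W$ is an isomorphism outside $\CC$. Its fiber over a general point of $\overline A$ is contained in $\widetilde A$ as a scheme, and so is one reduced point. Hence $w$ is an isomorphism there too. As $X$ is normal, $W$ is regular in codimension one. By Serre's criterion $R$ is normal, so $R_j=H^0(\M^j)$ for all $j$.

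Corollary~\ref{degreetwo} now gives $g=0$, and Proposition~\ref{degreethree} gives $m\ge2$. By Zariski's main theorem, $w$ is an isomorphism outside finitely many curves, which it contracts to points. Let $X^\circ$ be the common open set. Since $W$ is an ACM threefold,
\[
H^1(X^\circ,2D)=H^1(\OO_W(2))=0.
\]
Since $X$ is normal and $X\setminus X^\circ$ has codimension at least two, $H^1(X,2D)$ injects into this group. But $H^1(X,2D)$ contains $H^1(\M^2)$, which has dimension $\binom m2>0$ by Corollary~\ref{degreetwo}. This is a contradiction.
\end{proof}

\begin{cor}
In every dimension at least three there are infinitely many combinatorial types of polytopes whose general Wachspress variety is not ACM.
\end{cor}
\begin{proof}
In dimension three, take simplicial polytopes with $N\ge8$. The pyramid over a polytope $P$ has coordinates $\omega_v(x)/z$ and $\omega_\emptyset(x)$. Scaling $x$ and $z$ so as to fix the former changes the latter, so $\omega_\emptyset$ is transcendental over them. The Wachspress variety of the pyramid is therefore the cone over $W_P$.
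\end{proof}

\end{document}
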